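# Universal scaling of the low-momentum peak in trapped Lieb-Liniger gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The known scaling collapse for harmonically trapped one-dimensional bosons fails at low momentum as the temperature goes to zero. I derive the scaling law for this region at every finite repulsion, within inhomogeneous Luttinger liquid theory and with error terms uniform in momentum and temperature. The peak is the line shape of the uniform gas at the central density, convolved with a Gaussian of width $1/\ell$. Here $\ell\propto R/\sqrt{\ln N}$, $R$ is the cloud radius, and $N$ is the particle number. The quasicondensate contracts to the length $\ell$, a vanishing fraction of the cloud. Its occupation grows as $(N/\sqrt{\ln N})^{1-1/(2K_0)}$, with $K_0$ the central Luttinger parameter. The pure power laws of the uniform gas and of the trapped Tonks-Girardeau gas therefore do not hold at any finite repulsion in a harmonic trap.

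## I. INTRODUCTION

Ultracold bosons in tight waveguides realize the Lieb-Liniger model [1], and their momentum distribution $m(k)$ is a standard probe of coherence [2]. In the uniform ground state, one-particle correlations decay as $r^{-1/(2K)}$, where $K$ is the Luttinger parameter [3,4]. Hence $m(k)\propto|k|^{1/(2K)-1}$ at small $k$, and the largest natural-orbital occupation grows as $N^{1-1/(2K)}$ [5].

In a trap, the low-momentum scaling is understood in the Tonks-Girardeau limit, where $K=1$ everywhere. The lowest natural orbital fills the cloud, and its occupation is proportional to $\sqrt N$ [6,7]. Colcelli *et al.* extended this law to general traps [8].

For finite repulsion, Xu and Rigol [9] combined quantum Monte Carlo simulations with the local density approximation (LDA) [10]. They showed that density and momentum profiles collapse once the coupling and scaled temperature at the trap center are fixed. In the ground state their momentum collapse holds at intermediate and high momenta, but not at the peak.

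Long-distance correlations in a trap are described by a Luttinger liquid with position-dependent parameters [11,12]. Brun and Dubail obtained the resulting one-particle density matrix, including its amplitude [13], and Takács *et al.* extended it to finite temperature [14]. At general coupling, these works evaluate it numerically for given system parameters. That the trap center can dominate a singularity is known for the dynamic structure factor [15]. To my knowledge, the large-$N$ scaling of the peak and of the natural orbitals has not been obtained at finite coupling.

In this work I obtain it, including prefactors and scaling functions. One formula, Eq. (17), covers the finite-size peak, the ground-state singularity, the thermal peak, and all crossovers between them.

The starting point is the density matrix of Refs. [13,14]. It is a field-theory result, benchmarked there against numerical calculations, and I do not derive it from the microscopic Hamiltonian. The theorems below are proved for that density matrix, so for the gas itself they have the status of Luttinger liquid theory.

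Section II introduces the model and the density matrix. Sections III and IV treat zero and finite temperature, and Sec. V gives the conclusions. The proofs are in the appendices.

## II. HAMILTONIAN AND ANALYTICAL APPROACH

With $\hbar=k_B=1$ and particle mass $1/2$, the Hamiltonian is

$$
\mathcal H=\sum_j\left(-\partial_{x_j}^2+\tfrac14\omega^2x_j^2\right)+2c\sum_{j<l}\delta(x_j-x_l).\tag{1}
$$

The ground-state LDA density $\rho(x)$ solves

$$
\mu(\rho(x))=\mu_0\,(1-x^2/R^2),\qquad \omega R=2\sqrt{\mu_0},\tag{2}
$$

where $\mu(\rho)$ is the chemical potential of the uniform gas. Lengths are measured in units of $1/\rho(0)$. Then $c$ equals the central coupling $\gamma_0$, and $T$ is the scaled temperature of Ref. [9].

I fix $0<\gamma_0<\infty$ and let $R\to\infty$, so that $N\propto R$. The symbol $C$ denotes positive constants that depend only on $\gamma_0$, and $f\asymp h$ means $h/C\le f\le Ch$.

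The local sound velocity, Luttinger parameter, and exponent are

$$
v=\sqrt{2\rho\,\mu'(\rho)},\qquad K=2\pi\rho/v,\qquad \alpha=1/(2K).\tag{3}
$$

A subscript $0$ denotes their central values. The observables are

$$
m(k)=\frac1{2\pi}\iint dx\,dy\,e^{ik(x-y)}g(x,y)\tag{4}
$$

and the eigenvalues $\lambda_0\ge\lambda_1\ge\dots$ of the one-particle density matrix $g$. Its eigenfunctions $\phi_j$ are the natural orbitals.

Define the crossing time $\tau=\int_{-R}^Rdx/v\propto R$ and the coordinate $s(x)=\tau^{-1}\int_{-R}^xdz/v\in[0,1]$. For $|x|,|y|<R$, the result of Refs. [13,14] [Eq. (27) of Ref. [14]] is

$$
g(x,y)=e^{G(x,y)}\prod_{z=x,y}\frac{\sqrt{\rho(z)B(z)}\;e^{-G_{\rm reg}(z)/2}}{[\tau v(z)\rho(z)]^{\alpha(z)/2}},\tag{5}
$$

with $G_{\rm reg}(x)=\lim_{y\to x}[G(x,y)+\alpha(x)\ln|s(x)-s(y)|]$.

Here $B$ is the Bethe ansatz amplitude of the uniform gas [16] at the local coupling $\gamma=c/\rho(z)$. It tends to a positive constant as $\gamma\to\infty$. I use only that $\ln B$ and $d\ln B/d\ln\gamma$ are bounded for $\gamma\ge\gamma_0$.

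The function $G$ is the phase correlator of the Gaussian action $(2\pi)^{-1}\int K(\nabla\theta)^2$. In Matsubara form,

$$
G=\int\Gamma_\kappa\,d\nu(\kappa),\qquad \Gamma_\kappa=(-\partial_sK\partial_s+\kappa^2K)^{-1},\tag{6}
$$

with Neumann conditions at $s=0,1$. With $t=T\tau$, the measure is $d\nu=\pi t\,\delta_0+2\pi t\sum_{j\ge1}\delta_{2\pi jt}$. At $T=0$ it is $d\kappa$ on $(0,\infty)$. The uniform phase mode adds a constant to $G$, which cancels in Eq. (5).

At finite coupling no closed form for $G$ is available. However, its singular part can be separated exactly. Appendix B shows that, for $x<y$,

$$
g(x,y)=A(x)A(y)\,\Theta^{-\bar\alpha}\exp\left[-\frac T4\int_x^y\frac{dz}{\rho}-E\right],\tag{7}
$$

where

$$
A=\frac{\sqrt{\rho B}}{(\rho v)^{\alpha/2}},\qquad \bar\alpha=\frac{\alpha(x)+\alpha(y)}2,\qquad \Theta=\frac{1-e^{-2\pi T\int_x^ydz/v}}{2\pi T}.
$$

The remainder $E(s_1,s_2)$, with $s_1=s(x)$ and $s_2=s(y)$, obeys

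$$
E\ge-C,\qquad E(s,s)=0,\qquad |\partial_{s_2}E|\le\frac{C}{\min(s_2,1-s_2)}.\tag{8}
$$

These bounds are uniform in $R$ and $T$, up to the edges of the cloud.

From here on, $g$ means Eq. (5). Corrections to it change $m(k)$ by at most $\iint|\delta g|/2\pi$, and each $\lambda_j$ by at most $\sup_x\int|\delta g|\,dy$. The results below carry over to the exact density matrix whenever these quantities are small compared with the leading terms. For example, short-distance corrections and the oscillating harmonics of the uniform gas [3,4] are integrable in $x-y$. They contribute only $O(R)$ and $O(1)$, respectively.

## III. GROUND STATE

### A. Homogeneous systems

In the uniform gas, $g(r)\simeq B\rho\,(\rho r)^{-\alpha}$. At fixed $c$, the exponent decreases strictly with increasing density (Appendix A). It is therefore smallest at the trap center, where

$$
\alpha(x)=\alpha_0+b\,\frac{x^2}{R^2}+O\!\left(\frac{x^4}{R^4}\right),\qquad b=\frac{\mu_0}{\pi}\,\mathcal R(q_0,-q_0)>0.\tag{9}
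$$

Here $q_0$ is the central Fermi rapidity and $\mathcal R$ is the resolvent kernel of the Lieb-Liniger integral equation. The known limits $K\simeq\pi/\sqrt\gamma$ and $K\simeq1+4/\gamma$ [4] give $b\simeq\sqrt{\gamma_0}/(4\pi)$ at weak coupling and $b\simeq1/\gamma_0$ at strong coupling.

### B. Trapped systems

#### 1. Tonks-Girardeau limit

At $T=0$, the quantities $A$, $E$, and $\Theta/R$ depend only on $u=x/R$ and $u'=y/R$. Equation (7) thus reads

$$
g(Ru,Ru')=R^{-\alpha(Ru)/2}\;\mathcal G(u,u')\;R^{-\alpha(Ru')/2},\tag{10}
$$

with $\mathcal G>0$ independent of $R$. In the Tonks-Girardeau limit $\alpha\equiv1/2$, so the size dependence is an overall factor. This gives the known laws $\lambda_j\propto\sqrt N$ and $m(0)/R\propto\sqrt N$, with a peak of width $1/R$ [6–8].

#### 2. Finite interaction strength

At finite repulsion the size dependence does not factor out. By Eq. (9), each factor $R^{-\alpha/2}$ is, near the center, a Gaussian in $x$ of width

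$$
\ell=\frac{R}{\sqrt{b\ln N}}.\tag{11}
$$

This length replaces the cloud radius in all ground-state scaling laws for the peak. The following formulas are the $T=0$ cases of Theorems 1 and 2 below.

For bounded $k\ell$ and $N\to\infty$,

$$
m(k)\simeq\frac{B_0\,\Gamma\!\left(\frac{1-\alpha_0}2\right)}{2^{\alpha_0}\sqrt\pi}\;\ell^{\,2-\alpha_0}\;{}_1F_1\!\left(\frac{1-\alpha_0}2;\frac12;-k^2\ell^2\right).\tag{12}
$$

Thus $m(k)/\ell^{2-\alpha_0}$ collapses as a function of $k\ell$. The shape depends only on $K_0$. The height scales as

$$
m(0)/R\propto N^{1-\alpha_0}(\ln N)^{-1+\alpha_0/2},
$$

and the width as $\sqrt{\ln N}/R$. No rescaling by pure powers of $N$ and $R$ can therefore collapse the peak.

For $1/\ell\ll|k|\ll1$,

$$
\frac{m(k)}R\simeq\frac{B_0\,\Gamma(1-\alpha_0)\sin(\pi\alpha_0/2)}{\sqrt{\pi b}}\;\frac{|k|^{\alpha_0-1}}{\sqrt{\ln(1/|k|)}}.\tag{13}
$$

This is independent of $N$. It is the small-momentum limit of the scaling function of Ref. [9], and it too differs from a pure power law.

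For each fixed $j$,

$$
\lambda_j\simeq B_0\Lambda_j\,\ell^{\,1-\alpha_0}\propto\left(\frac N{\sqrt{\ln N}}\right)^{1-\alpha_0},\tag{14}
$$

where $\Lambda_j>0$ are the eigenvalues of the kernel $e^{-Y^2/2}|Y-Y'|^{-\alpha_0}e^{-Y'^2/2}$ on the real line. The lowest orbital has width $\ell$. For any $\varepsilon>0$, its weight outside $|x|<\varepsilon R$ tends to zero, although the density profile keeps a fixed shape in $x/R$.

#### 3. Finite particle numbers

The limit is approached slowly, so it is useful to know what a power-law fit would find at finite $N$. Define the apparent exponent by $d\ln[m(0)/R]/d\ln N=1-\alpha_{\rm app}$. Differentiating the integral of Eq. (10) gives

$$
\alpha_{\rm app}=\langle\bar\alpha\rangle>\alpha_0,\qquad \frac{d\alpha_{\rm app}}{d\ln N}=-\left(\langle\bar\alpha^2\rangle-\langle\bar\alpha\rangle^2\right)<0,\tag{15}
$$

where the averages use the positive weight $g(x,y)$. A fit thus always underestimates $K_0$, by an amount that decreases monotonically with $N$.

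Equation (15) also shows that $\ln m(0)$ is convex in $\ln N$. One may therefore differentiate Eq. (12), by bounding the derivative between neighboring secant slopes. This gives $\alpha_{\rm app}=\alpha_0+[1-\alpha_0/2+o(1)]/\ln N$.

The crossover parameter is $b\ln N$. Since $b$ is small, present experiments would see this drift rather than the limiting form. A leading-order estimate at weak coupling, which is not part of the theorems, shows its size. There $\rho\simeq1-u^2$, $\alpha\simeq\alpha_0/\sqrt{1-u^2}$, and $\mathcal G\simeq\sqrt{\rho(x)\rho(y)}$. For $\alpha_0\ln N\ll1$, Eq. (15) then gives $\alpha_{\rm app}\simeq4\alpha_0/\pi$, which is 27% above the asymptotic exponent.

## IV. FINITE TEMPERATURE

### A. Homogeneous systems

At low temperature the uniform gas at the central density has $g(r)\simeq B_0S_T(r)$ [4], with

$$
S_T(r)=\left[\frac{\pi T/v_0}{\sinh(\pi T|r|/v_0)}\right]^{\alpha_0}.\tag{16}
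$$

At $T=0$ this reduces to $|r|^{-\alpha_0}$.

### B. Trapped systems

Three lengths now compete: $1/|k|$, $v_0/T$, and $\ell$. The shortest of them is measured by

$$
\xi=\left(|k|+T/v_0+1/\ell\right)^{-1}.
$$

**Theorem 1.** *Fix $0<\gamma_0<\infty$. As $\xi\to\infty$, uniformly in $k$, $T\ge0$, and $N$,*

$$
m(k)=[1+o(1)]\,\frac{B_0R}{\sqrt{\pi b\ln\xi}}\int_0^\infty dr\,\cos(kr)\,S_T(r)\,e^{-r^2/4\ell^2}.\tag{17}
$$

The condition $\xi\to\infty$ says only that $k\to0$, $T\to0$, and $N\to\infty$, at arbitrary relative rates. The peak is that of a uniform gas of length $R\sqrt{\pi/(b\ln\xi)}$, convolved with a normalized Gaussian proportional to $e^{-k^2\ell^2}$. At $T=0$, the integral gives Eqs. (12) and (13).

**Theorem 2.** *Let $N\to\infty$ with $T\ell/v_0\to\vartheta\in[0,\infty)$. Let $\Lambda_j(\vartheta)$ and $\Phi_j$ be the eigenvalues and normalized eigenfunctions of*

$$
\mathcal M(Y,Y')=e^{-Y^2/2}\left[\frac{\pi\vartheta}{\sinh(\pi\vartheta|Y-Y'|)}\right]^{\alpha_0}e^{-Y'^2/2}.\tag{18}
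$$

*Then $\lambda_j/\ell^{1-\alpha_0}\to B_0\Lambda_j(\vartheta)>0$ for each fixed $j$, and $\sqrt\ell\,\phi_0(\ell Y)\to\Phi_0(Y)$ in $L^2$.*

Both theorems are proved in Appendix C. The same proof shows that the LDA average of the uniform Luttinger liquid result is Eq. (17) with $1/\ell$ set to zero, both in the integral and in $\xi$.

This locates the boundary of the collapse of Ref. [9] at low energy. The LDA is asymptotically exact when

$$
|k|+T/v_0\gg\sqrt{b\ln N}/R.\tag{19}
$$

It fails at $k=0$ whenever $T\ell$ stays bounded, because the Gaussian then reduces the integral by a finite factor or more. The usual requirement $T\gg\omega$ is thus insufficient at the peak. One needs $T\gg\omega\sqrt{\ln N}$.

In that thermal regime, with $p=2\pi T/v_0$ and bounded $k/p$, Eq. (17) becomes

$$
\frac{m(k)}R\simeq\frac{B_0\,p^{\alpha_0-1}}{\sqrt{\pi b\ln(1/T)}}\;{\rm Re}\,\frac{\Gamma(1-\alpha_0)\,\Gamma(\alpha_0/2+ik/p)}{\Gamma(1-\alpha_0/2+ik/p)}.\tag{20}
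$$

Curves for different low temperatures therefore also collapse onto each other, once the factor $\sqrt{\ln(1/T)}$ is included.

## V. CONCLUSIONS

Within Luttinger liquid theory, the scaling description of trapped Lieb-Liniger gases now extends to the region of low momentum and temperature where the collapse of Ref. [9] fails. The new law, Eq. (17), joins that collapse in the regime (19).

Its origin is the variation of the correlation exponent across the cloud. Coherence decays most slowly at the center, and at large $N$ only a region of size $R/\sqrt{\ln N}$ contributes to the quasicondensate. The Tonks-Girardeau gas, where the exponent is constant, is a singular case: the limits $\gamma_0\to\infty$ and $N\to\infty$ do not commute. A derivation of Eq. (5) from the microscopic Hamiltonian is not given here.

## APPENDIX A: LUTTINGER PARAMETER AND DENSITY PROFILE

Let $\mathcal K$ be the operator on $[-q,q]$ with kernel $c/\{\pi[c^2+(\lambda-\lambda')^2]\}$. Its norm is less than one, so $(1-\mathcal K)^{-1}=1+\mathcal R$ with a positive kernel $\mathcal R$. The dressed charge $Z=(1-\mathcal K)^{-1}1$ gives $\rho=\int_{-q}^qZ\,d\lambda/2\pi$ and $K=Z(q)^2$ [1,17].

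Differentiating the equation for $Z$ yields the standard relations

$$
\begin{aligned}
\partial_qZ(\lambda)&=Z(q)\,[\mathcal R(\lambda,-q)+\mathcal R(\lambda,q)],\\
\partial_\lambda Z(\lambda)&=Z(q)\,[\mathcal R(\lambda,-q)-\mathcal R(\lambda,q)].
\end{aligned}
$$

Adding them at $\lambda=q$ gives $dK/dq=4K\mathcal R(q,-q)$. Integrating the first, with $\int\mathcal R(\lambda,\pm q)\,d\lambda=Z(q)-1$, gives $d\rho/dq=K/\pi$. Hence

$$
dK/d\rho=4\pi\mathcal R(q,-q)>0.\tag{A1}
$$

Rescaling $\lambda$ by $q$ shows that $K(\rho)$ is smooth down to $\rho=0$, where $K=1$. In particular, $\alpha_0<1/2$.

Near the center, Eq. (2) gives $\rho-1\simeq-\mu_0u^2/\mu'(1)$, with $\mu'(1)=2\pi^2/K_0^2$. Together with Eq. (A1), this is Eq. (9). Since $\alpha$ also increases strictly with $|x|$, there is a constant $0<b_1\le1/8$ such that

$$
\bar\alpha-\alpha_0\ge2b_1(x^2+y^2)/R^2\tag{A2}
$$

throughout the cloud.

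In the coordinate $s$, Eqs. (2) and (3) become

$$
\frac{du}{ds}=\frac\tau R\,\frac{2\pi\rho}{K},\qquad \frac{d\rho}{ds}=-\frac\tau R\,\frac{2\mu_0uK}{\pi}.
$$

The right-hand sides are smooth and independent of $R$. Thus $K(s)$ is a fixed smooth function on the closed interval $[0,1]$. With $d(s)=\min(s,1-s)$, one has

$$
\rho\asymp v\asymp d,\qquad R-|x|\asymp Rd^2.\tag{A3}
$$

Finally, $A=\sqrt B\,\rho^{1/2-\alpha}(4\pi\alpha)^{-\alpha/2}$ and $1/2-\alpha=O(\rho)$. Therefore

$$
A\asymp1,\qquad|\partial_s\ln A|\le C/d.\tag{A4}
$$

## APPENDIX B: PHASE CORRELATOR

Write $\sigma=s_2-s_1>0$, $\alpha_i=\alpha(s_i)$, and $a=\partial_s\ln K$. Define

$$
\begin{aligned}
\Delta_\kappa&=\Gamma_\kappa(s_1,s_1)+\Gamma_\kappa(s_2,s_2)-2\Gamma_\kappa(s_1,s_2),\\
I_\kappa&=\Delta_\kappa-(\alpha_1+\alpha_2)\,(1-e^{-\kappa\sigma})/\kappa,\\
E&=\tfrac12\int_{\kappa>0}I_\kappa\,d\nu .
\end{aligned}\tag{B1}
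$$

For any nonnegative decreasing function $f$, one has $\int_{\kappa>0}f\,d\nu\le\int_0^\infty f\,d\kappa$. This makes the estimates below uniform in temperature.

### 1. Derivative bound

Let $f_\pm>0$ solve $(Kf')'=\kappa^2Kf$ with $f_+'(0)=f_-'(1)=0$. Set $z_\pm=\pm f_\pm'/(\kappa f_\pm)\ge0$. The Wronskian formula gives

$$
\Gamma_\kappa(s,s)=\frac1{\kappa K(z_++z_-)},\qquad\Gamma_\kappa(s_1,s_2)=P\,\Gamma_\kappa(s_2,s_2),\tag{B2}
$$

where $P=\exp(-\kappa\int_{s_1}^{s_2}z_+)\le1$. With $\eta=(z_+-z_-)/(z_++z_-)$ evaluated at $s_2$, differentiation gives

$$
\partial_{s_2}\Delta_\kappa=2\alpha_2[\eta+(1-\eta)P].\tag{B3}
$$

As $\kappa\to0$, $P\to1$, so $\Delta_0=\int_{s_1}^{s_2}ds/K$. Using $\partial_s\alpha=-a\alpha$, one finds

$$
\begin{aligned}
\partial_{s_2}I_\kappa={}&2\alpha_2\left(\eta+\frac a{2\kappa}\right)(1-e^{-\kappa\sigma})\\
&+2\alpha_2(1-\eta)(P-e^{-\kappa\sigma})+(\alpha_2-\alpha_1)e^{-\kappa\sigma}.
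\end{aligned}\tag{B4}
$$

Because $|\eta|\le1$, this is bounded for $\kappa\le1$.

Now let $\kappa\ge1$. The Riccati equation is $z_+'=\kappa(1-z_+^2)-az_+$, with $z_+(0)=0$. It implies $z_+\le1+\|a\|_\infty/\kappa$. The functions $\chi=1-z_+$ and $\zeta=\chi-a/(2\kappa)$ satisfy

$$
\chi'=-\kappa(1+z_+)\chi+az_+,\qquad\zeta'=-\kappa(1+z_+)\zeta-\frac{a\chi}2-\frac{a'}{2\kappa}.
$$

The damping rate in both equations is at least $\kappa$. Integrating them in turn gives

$$
|\chi|\le e^{-\kappa s}+C/\kappa,\qquad|\zeta|\le C(e^{-\kappa s}+\kappa^{-2}).
$$

The mirror argument applies to $z_-$, so

$$
z_\pm=1\mp\frac a{2\kappa}+O(e^{-\kappa d}+\kappa^{-2}).\tag{B5}
$$

Together with $|\eta|\le1$, this gives $\eta+a/(2\kappa)=O(e^{-\kappa d(s_2)}+\kappa^{-2})$.

Also $|\ln(Pe^{\kappa\sigma})|\le\kappa\int_{s_1}^{s_2}|\chi|\le e^{-\kappa s_1}+C\sigma$. Hence

$$
|P-e^{-\kappa\sigma}|\le C(e^{-\kappa s_2}+\sigma e^{-\kappa\sigma}).\tag{B6}
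$$

Inserting these estimates in Eq. (B4) shows that, for all $\kappa>0$,

$$
|\partial_{s_2}I_\kappa|\le C\left[(1+\kappa)^{-2}+e^{-\kappa d(s_2)}+\sigma e^{-\kappa\sigma}\right].
$$

The right-hand side decreases with $\kappa$, and its integral is at most $C/d(s_2)$. Since $I_\kappa=0$ at $\sigma=0$, the integral defining $E$ converges absolutely, and the last two statements in Eq. (8) follow.

### 2. Lower bound

The quantity $\Delta_\kappa$ has the variational form

$$
\Delta_\kappa=\sup_f\left\{2[f(s_1)-f(s_2)]-\int_0^1K(f'^2+\kappa^2f^2)\,ds\right\}.
$$

Extend $K$ to a smooth positive function on the real line that is constant outside a bounded interval. Take $f=\varphi/\sqrt K$. Enlarging the integration range and integrating by parts bounds the integral by $\int_{\mathbb R}(\varphi'^2+\tilde\kappa^2\varphi^2)$, where

$$
\tilde\kappa^2=\kappa^2+\|(\sqrt K)''/\sqrt K\|_\infty .
$$

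Maximizing over $\varphi$ gives

$$
\Delta_\kappa\ge\frac{\alpha_1+\alpha_2-2\sqrt{\alpha_1\alpha_2}\,e^{-\tilde\kappa\sigma}}{\tilde\kappa}\ge(\alpha_1+\alpha_2)\frac{1-e^{-\tilde\kappa\sigma}}{\tilde\kappa}.
$$

Now $0\le\tilde\kappa-\kappa\le C$, and the $\kappa$ derivative of $(1-e^{-\kappa\sigma})/\kappa$ is bounded in modulus by $C(1+\kappa)^{-2}$. Thus $I_\kappa\ge-C(1+\kappa)^{-2}$, and $E\ge-C$.

### 3. Derivation of Eq. (7)

Let $h(\sigma)=\ln[\sinh(\pi t\sigma)/(\pi t)]$. Summing a geometric series gives $\int e^{-\kappa\sigma}d\nu=h'(\sigma)$. Therefore

$$
\int\frac{e^{-\kappa\varepsilon}-e^{-\kappa\sigma}}\kappa\,d\nu=h(\sigma)-h(\varepsilon),\qquad h(\varepsilon)=\ln\varepsilon+o(1).
$$

At fixed interior $s$ and large $\kappa$, Eqs. (B2), (B5), and (B6) give

$$
\Gamma_\kappa(s,s+\varepsilon)=\alpha(s)e^{-\kappa\varepsilon}/\kappa+O(\kappa^{-2}),
$$

uniformly in small $\varepsilon$. After subtracting the preceding integral, the limit defining $G_{\rm reg}$ can be taken by dominated convergence. The result is

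$$
\tfrac12G_{\rm reg}(x)+\tfrac12G_{\rm reg}(y)-G(x,y)=\bar\alpha\,h(\sigma)+\tfrac{\pi t}2I_0+E.
$$

The static term is $\frac{\pi t}2I_0=\frac T4\int_x^ydz/\rho-\pi t\bar\alpha\sigma$, and $\tau e^{h(\sigma)}=e^{\pi t\sigma}\Theta$. Substitution in Eq. (5) gives Eq. (7).

## APPENDIX C: PROOFS OF THE SCALING LAWS

### 1. Global bounds

Let $r=y-x>0$, $X=(x+y)/2$, and $r_T=\min(r,1/T)$, with $T\le1/2$. Since $\rho\le1$ and $v\le2\pi$, one has $\int_x^ydz/\rho\ge r$ and $\Theta\ge r_T/C$.

For $r\le2$, Eqs. (7), (8), and (A4) give $g\le Cr^{-1/2}$. For $r\ge2$, define

$$
W=r^{-\alpha_0}\exp\left[-b_1\frac{x^2+y^2}{R^2}\ln r_T-\frac{Tr}{16}\right].
$$

Then

$$
g\le CW,\qquad|\partial_yg|\le\frac{CW}{D},\qquad D=\min(r,R-|y|),\tag{C1}
$$

where the second bound is needed only for $r_T$ large enough that $\Theta>1$.

To prove these, start from

$$
g\le C\,\Theta^{-\alpha_0}\;\Theta^{-(\bar\alpha-\alpha_0)}\;e^{-\frac T4\int dz/\rho}.
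$$

Keep only the square roots of the last two factors. Equation (A2) and the inequality $r_T^{-\alpha_0}e^{-Tr/16}\le Cr^{-\alpha_0}$ then give the bound $CW$. The unused square roots control the terms of $\partial_y\ln g$ as follows.

1. By Eqs. (8), (A3), and (A4), the derivatives of $E$ and $\ln A$ are at most $C/(R-|y|)$.

2. By Eq. (A3), $v$ and $\rho$ are comparable to their values at $y$ on $[y-D/2,y]$. Since $\Theta$ is concave in the travel time, $\partial_y\ln\Theta\le[v(y)\int_x^ydz/v]^{-1}\le C/D$.

3. For the same reason, $\int_x^ydz/\rho\ge D/[C\rho(y)]$. Hence $[T/\rho(y)]\,e^{-\frac T8\int dz/\rho}\le C/D$.

4. One has $|\partial_y\alpha|\le C|y|/[R(R-|y|)]$. Also $\Theta^{-(\bar\alpha-\alpha_0)/2}\ln\Theta\le CR^2/(x^2+y^2)$, by Eq. (A2). The product is at most $C/r$ for $|y|\le R/2$, and at most $C/(R-|y|)$ otherwise.

This proves Eq. (C1). Two consequences will be used. Integration over $X$ gives

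$$
\int W\,dX\le\frac{CR\,r^{-\alpha_0}}{\sqrt{\ln r_T}}.\tag{C2}
$$

For $|y|\ge R/2$, one has $W\le Cr^{-\alpha_0-\delta}$ with $\delta=b_1/4$. Therefore

$$
\sup_{|y|\ge R/2}\int W\,dx\le CR^{1-\alpha_0-\delta}.\tag{C3}
$$

### 2. Proof of Theorem 1

Set $\hat k=|k|\xi$, $\hat T=T\xi/v_0$, and $\hat l=\xi/\ell$. These are nonnegative and sum to one. The integral in Eq. (17) equals $\xi^{1-\alpha_0}J$, where

$$
J(\hat k,\hat T,\hat l)=\int_0^\infty dw\,\cos(\hat kw)\left[\frac{\pi\hat T}{\sinh\pi\hat Tw}\right]^{\alpha_0}e^{-\hat l^2w^2/4}.
$$

The function $J$ is continuous on this simplex. Away from $\hat T=\hat l=0$, this follows by dominated convergence. Near that vertex, the factor multiplying the cosine is decreasing, so the tail $w>L$ is bounded by $2L^{-\alpha_0}/\hat k$.

It is also strictly positive. The power of the bracket is a positive superposition of decaying exponentials, so its cosine transform is a positive superposition of Lorentzians. Convolution with a Gaussian preserves positivity.

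By compactness, it suffices to prove Eq. (17) along sequences on which $(\hat k,\hat T,\hat l)$ converges. Below, these symbols denote the limits. Write

$$
m(k)=\frac1\pi\int_0^\infty dr\,\cos(kr)\int dX\,g,\qquad\mathcal N=\frac{R\,\xi^{-\alpha_0}}{\sqrt{b\ln\xi}}.
$$

The goal is $m(k)/(\mathcal N\xi)\to B_0J/\sqrt\pi$. Fix a small $\varepsilon$ and a large $L$.

*Short distances.* The region $r\le2$ contributes $O(R)=o(\mathcal N\xi)$. By Eq. (C2), the region $2\le r\le\varepsilon\xi$ contributes at most $C\varepsilon^{1-\alpha_0}\mathcal N\xi$ for large $\xi$.

*Intermediate distances.* Put $r=\xi w$ and $X=RY/\sqrt{b\ln\xi}$, with $w\in[\varepsilon,L]$ and $Y$ fixed. Since $\xi\le\ell=o(R)$, both $x/R$ and $y/R$ tend to zero. Thus $A(x)A(y)\to B_0v_0^{-\alpha_0}$, and $E\to0$ by Eq. (8). Moreover,

$$
\frac{v_0\Theta}\xi\to\frac{1-e^{-2\pi\hat Tw}}{2\pi\hat T},\qquad\frac T4\int_x^y\frac{dz}\rho\to\pi\alpha_0\hat Tw.
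$$

By Eq. (9),

$$
(\bar\alpha-\alpha_0)\ln\Theta=[1+o(1)]\,b\,\frac{X^2+r^2/4}{R^2}\ln\xi\to Y^2+\frac{\hat l^2w^2}4.
$$

The last step uses that $\ln\xi/\ln N$ is bounded, and tends to one if $\hat l>0$. Hence

$$
\xi^{\alpha_0}g\to B_0\,e^{-Y^2-\hat l^2w^2/4}\left[\frac{\pi\hat T}{\sinh\pi\hat Tw}\right]^{\alpha_0}.\tag{C4}
$$

For all $w\ge\varepsilon$ and large $\xi$, one has $\ln r_T\ge\frac12\ln\xi$. Equation (C1) then gives

$$
\xi^{\alpha_0}g\le Cw^{-\alpha_0}\exp\left[-(Y^2+\hat l^2w^2+\hat Tw)/C\right].\tag{C5}
$$

Dominated convergence applies on $[\varepsilon,L]$, and the $Y$ integral gives $\sqrt\pi$.

*Long distances.* If $\hat T+\hat l>0$, the bound (C5) is integrable. The region $w>L$ is then negligible as $L\to\infty$.

Otherwise $|k|\xi\to1$. The strips $R-|y|<1$ contribute $O(R^{1-\alpha_0-\delta})$, by Eq. (C3). In the rest of the region $r>L\xi$, integrate by parts in $y$ at fixed $x$. This produces a factor $1/|k|$ and three types of terms.

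- The boundary term at $r=L\xi$ is at most $C\mathcal NL^{-\alpha_0}$, by Eq. (C2).
- The part of $\iint|\partial_yg|$ with $D\ge r/4$ obeys the same bound, by Eqs. (C1) and (C2). This part includes all $|y|\le R/2$.
- The remaining part, and the boundary terms at $|y|=R-1$, are at most $CR^{1-\alpha_0-\delta}\ln R$, by Eq. (C3). This is $o(\mathcal N)$.

The tail is therefore at most $C\mathcal N\xi\,[L^{-\alpha_0}+o(1)]$. Letting $\varepsilon\to0$ and $L\to\infty$ proves Theorem 1.

For the LDA, replace $g$ by Eq. (7) with all local parameters frozen at $X$ and with $E=0$. This function obeys $g\le CW$ with $x^2+y^2$ replaced by $2X^2$. It decreases with $r$, which directly bounds its oscillating tail. The same steps give Eq. (17) with $1/\ell=0$.

### 3. Proof of Theorem 2

Split $g$ into the parts with $|x-y|\le\sqrt R$ and $|x-y|>\sqrt R$. By the Schur test and the global bounds, the first has operator norm at most $CR^{(1-\alpha_0)/2}=o(\ell^{1-\alpha_0})$.

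In the second, put $x=\ell Y$ and $y=\ell Y'$. The calculation leading to Eq. (C4) gives $\ell^{\alpha_0}g\to B_0\mathcal M(Y,Y')$ for $Y\ne Y'$. Since $T=O(1/\ell)$, one has $r_T\ge\sqrt R$ for large $R$. Equation (C1) then gives

$$
\ell^{\alpha_0}g\le C|Y-Y'|^{-\alpha_0}e^{-(Y^2+Y'^2)/C}.
$$

This bound is square integrable because $\alpha_0<1/2$, so the convergence holds in Hilbert-Schmidt norm.

After the unitary rescaling $x=\ell Y$, the operator $g/\ell^{1-\alpha_0}$ thus converges in norm to the compact operator $B_0\mathcal M$. The min-max principle gives convergence of each eigenvalue. All $\Lambda_j$ are positive because the middle factor in Eq. (18) has a strictly positive Fourier transform. Finally, $\Lambda_0$ is simple because the kernel is pointwise positive. Norm convergence then gives convergence of the lowest orbital, chosen positive. This proves Theorem 2.
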